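\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\tX}{\widetilde X}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Homotopy Shadowing without Product Cone Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishii and Smillie proved that a crossed mapping which is hyperbolic with respect to product cone fields is determined up to topological conjugacy by its homotopy type. We obtain this conclusion with no cone fields and no product structure. We consider isolating neighborhoods on which the map resembles, homotopically, a $d$-fold covering of an $m$-manifold, and we assume only that the invariant set is hyperbolic with a coherently oriented unstable bundle of dimension $m$. This condition on the unstable bundle is necessary and sufficient for conjugacy with the inverse limit of a transitive expanding $d$-fold covering. The main step is to show that hyperbolicity near the invariant set forces the homotopy type itself to be expanding.
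\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the recovery of a hyperbolic set from the homotopy type of the map on an isolating neighborhood. Ishii and Smillie~\cite{IS} achieved this for expanding maps, and for crossed mappings of a product $M_x\times M_y$ which are hyperbolic with respect to product cone fields. The second hypothesis asks for much more than hyperbolicity of the invariant set. It ties the derivative to the product structure throughout the neighborhood. In this way it supplies an expanding map of $M_x$, as well as the global horizontal and vertical submanifolds along which shadowing orbits are built. Our aim is to do without it.

Let $\Lambda$ be the maximal invariant set of $f$ in a neighborhood $X^0$. Roughly speaking, $f$ is of {\it covering type}, of dimension $m$ and degree $d$, if $X^0$ is properly homotopy equivalent to an $m$-manifold and $f^{-1}$ has $d$ branches on the universal cover up to deck transformations, each of degree $\pm1$. This is a purely topological condition. When $\Lambda$ is hyperbolic, we call its unstable bundle $E^u$ {\it coherently oriented} if the lift of $E^u$ has an orientation which each branch and each deck transformation preserves everywhere or reverses everywhere. Coherence is automatic if $X^0$ is a trapping region, if $f$ is holomorphic, or if $X^0$ carries an arbitrary invariant unstable cone field.

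\begin{thm}\label{thm:rigid}
Among the maps of covering type for which $\Lambda$ is hyperbolic and $E^u$ is coherently oriented of dimension $m$, the topological conjugacy class of $f:\Lambda\to\Lambda$ is determined by the homotopy type of $f$ on $X^0$.
\end{thm}

Section~\ref{sec:def} contains the definitions and a sharper statement, in which only fundamental group data are used.

For expanding maps, results of this kind begin with Shub~\cite{Sh}. Nekrashevych \cite{N1,N2} showed that an expanding system is determined by its iterated monodromy group. Ishii~\cite{I} developed Hubbard trees and iterated monodromy groups for H\'enon maps using families of boxes with product cone fields. In all of these works an expansion defined on the whole model is part of the hypothesis. Here it has to be proved. In this respect Theorem~\ref{thm:rigid} is closer to the theorem of Franks and Manning~\cite{F,Ma} on Anosov diffeomorphisms of infranilmanifolds. However, our fundamental group is arbitrary and there is no linear model to compare with.

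Ishii and Smillie also showed that their hyperbolic systems with contractible $M_y$ are inverse limits of expanding ones. The next theorem says exactly when this happens for maps of covering type.

\begin{thm}\label{thm:limit}
Let $f$ be of covering type, of dimension $m$ and degree $d$, and let $\Lambda$ be hyperbolic. The following are equivalent.
\begin{enumerate}
\item[(i)] $E^u$ has dimension $m$ and is coherently oriented.
\item[(ii)] $f|_\Lambda$ is transitive and has topological entropy $\log d$.
\item[(iii)] $f|_\Lambda$ is topologically conjugate to the inverse limit of a transitive expanding $d$-fold covering of a compact metric space.
\end{enumerate}
\end{thm}

No recurrence is assumed in (i). For attractors we obtain a counterpart of the Shub--Gromov classification of expanding maps~\cite{Sh,G}.

\begin{cor}\label{cor:attractor}
Let $N$ be a compact connected manifold which is homotopy equivalent to a closed smooth manifold of dimension $m\geq1$. Let $f:N\to\operatorname{int}N$ be a smooth embedding which is injective on $\pi_1$ and bijective on the higher homotopy groups. If $\Lambda=\bigcap_{n\geq0}f^n(N)$ is hyperbolic and $\dim E^u=m$, then $f|_\Lambda$ is topologically conjugate to the inverse limit of an expanding endomorphism of an infranilmanifold.
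\end{cor}

For example, when $N$ is the product of an $m$-torus and a disk, the only topological requirement is $\det f_*\neq0$. Williams~\cite{W} represented attractors as inverse limits of branched manifolds under the assumption $\dim\Lambda=\dim E^u$, which we do not make. Brown~\cite{Br} classified the remaining mixing attractors with $\dim E^u=1$.

Two limitations should be stated. First, our class contains the hyperbolic systems of \cite{IS} with contractible $M_y$, which covers their inverse limit theorem and their H\'enon examples. Systems with $M_y$ merely simply connected enter only through Remark~\ref{rmk:other}. Second, we do not claim that every hyperbolic H\'enon map has a neighborhood of covering type. See \cite{DL} for the difficulties with holonomy in the general case.

We study homotopy pseudo-orbits through a {\it multiplicity} $\mu_n$, the number of distinguishable orbit segments which follow one branch of $f^{-n}$. Under (i) there is no cancellation when these segments are counted with differential forms, and this leads to an inequality which forces $\mu_n$ to grow subexponentially. A separation argument then shows that the branches contract large distances, after which the same inequality shows that $\mu_n$ is bounded. A Conley index computation finishes the proof of shadowing. The use of orientations to prevent cancellation comes from \cite{Ma,RS,SW}, and the estimate for forms of the wrong degree comes from \cite{RS,SW}. The description by sequences of branches is that of the limit solenoid in \cite{N1}.

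A reader who wants only Theorem~\ref{thm:rigid} may omit Subsection~\ref{sub:entropy} and Section~\ref{sec:associated}.

\section{Systems of covering type: Definitions, examples and results}\label{sec:def}

\subsection{Definition of systems of covering type}

We use the multivalued dynamical systems $\iota,f:X^1\to X^0$ of \cite{IS}. All we need to know about a homotopy equivalence with $\iota',f':Y^1\to Y^0$ is that it provides homotopy equivalences $h^i:X^i\to Y^i$ and homotopies $h^0\iota\simeq\iota'h^1$, $h^0f\simeq f'h^1$.

\begin{dfn}
Let $N$ be a compact connected smooth manifold, possibly with boundary and corners, let $L\subset\partial N$ be closed, and put $X^0=N\setminus L$. Let $\iota$ be the inclusion of a nonempty, open, relatively compact subset $X^1\subset X^0$, and let $f:X^1\to X^0$ be a proper smooth embedding. Let $\Lambda$ be the set of points whose full orbit is defined. We call $\iota,f:X^1\to X^0$ a {\it block} if $\Lambda\cap\partial N=\emptyset$.
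\end{dfn}

Here $L$ plays the role of an exit set. The set $\Lambda$ is compact and locally maximal, and it is the orbit space $X^{\pm\infty}$ of \cite{IS}.

Let $\tX$ be the universal cover of $X^0$, let $G$ be its deck group with a word length $|\cdot|$, and let $\tL$ be the preimage of $\Lambda$. Distances in $\tX$ come from a Riemannian metric on $N$. Consider the following conditions.
\begin{enumerate}
\item[(C1)] $X^0$ is properly homotopy equivalent to a smooth manifold $M$ without boundary, of dimension $m\geq1$.
\item[(C2)] $X^1$ has finitely many components, and $f$ maps the fundamental group of each injectively onto a subgroup of finite index in $G$. We write $d$ for the sum of these indices.
\end{enumerate}
By (C2), the preimage of $f(X^1)$ in $\tX$ has $d$ components, each closed and simply connected. A {\it branch} is a lift $b:S_b\to\tX$ of $f^{-1}$ to one of these components. It is a local diffeomorphism. The group $G$ acts on the set $\B$ of branches by composition on both sides; this is the {\it biset} of the block, as in \cite{N1}.

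Let $\B_n$ be the set of compositions $b=b_1\cdots b_n$ of $n$ branches. We call these branches of length $n$, and we call their domains $S_b$ {\it strips}. For a compactly supported form $\alpha$ on $\tX$, define $b_*\alpha$ by restricting $\alpha$ to $S_b$, pushing it forward and summing over preimages. The result is smooth and compactly supported, and we have $\dd b_*=b_*\dd$ and $(bb')_*=b_*b'_*$.

Choose smooth proper homotopy inverses $p:X^0\to M$ and $j:M\to X^0$, and use the same letters for compatible lifts. Let $\omega=p^*\tau$, where $\tau$ is a compactly supported $m$-form of integral one on $\widetilde M$. The class of $\omega$ spans $H^m_c(\tX;\RR)\cong\RR$. A branch or a deck transformation acts on this line by a number, its {\it degree}.
\begin{enumerate}
\item[(C3)] Every branch has degree $\pm1$.
\end{enumerate}

\begin{dfn}
A block satisfying {\rm(C1)--(C3)} is a {\it system of covering type}, of dimension $m$ and degree $d$.
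\end{dfn}

Since $b_*\omega$ is not exact, every strip meets $\supp\omega$. The set $\B_n$ has $d^n$ orbits under left composition with $G$, and the corresponding $d^n$ strips are closed and disjoint.

Fix a compact fundamental set $\Delta$ for the universal cover of $N$, and put $\|\alpha\|=\sum_{g\in G}\sup_{g\Delta}|\alpha|$. We write $\|\alpha\|_1$ for the $L^1$ norm and $\omega_g=g_*\omega$. Choosing primitives for the generators of $G$ and adding their translates, we get
\begin{equation}\label{eq:move}
\omega-(\deg g)\,\omega_g=\dd\xi_g,\qquad \|\xi_g\|\leq C|g|,
\end{equation}
where $\omega$, $\omega_g$ and $\xi_g$ are supported in a union of $|g|+1$ translates of a fixed compact set.

\begin{dfn}
Let $\Lambda$ be hyperbolic, with $E^u$ of constant dimension. We say that $E^u$ is {\it coherently oriented} if it has a continuous orientation over $\tL$ such that each element of $G\cup\B$ either preserves the orientation at all points of $\tL$ in its domain, or reverses it at all such points.
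\end{dfn}

\subsection{Examples}\label{sub:examples}

Let $N=M_x\times M_y$ with $M_y$ contractible, and let $L=\partial M_x\times M_y$. Let $f$ be a diffeomorphism defined near $N$ with the usual boundary conditions $f(L)\cap N=\emptyset$ and $f(N)\cap(M_x\times\partial M_y)=\emptyset$. Then $X^1=X^0\cap f^{-1}(X^0)$ defines a block satisfying (C1). The map $\rho_f=(\pi_xf,\pi_y)$ is homotopic to $f$. Integrating $b_*\omega$ over a horizontal slice shows that $\deg b$ is the degree of the corresponding lift of $\rho_f$ to universal covers. Hence (C2) and (C3) hold whenever $\rho_f$ is a covering. This is the case for the hyperbolic systems of Ishii and Smillie \cite[Lemma 5.5]{IS}.

The maps in Corollary~\ref{cor:attractor} are also of covering type, with $X^1=X^0=N$. Indeed, $f$ lifts to a homotopy equivalence onto a cover of $N$. This cover has nonzero $H_m(\,\cdot\,;\ZZ/2)$, so it is finite. The lifts of $f$ to $\tX$ are therefore proper homotopy equivalences, and the branches are their inverses.

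\begin{lmm}\label{lmm:coherent}
Let $\Lambda$ be hyperbolic. Then $E^u$ is coherently oriented in each of the following cases.
\begin{enumerate}
\item[(a)] There is a continuous normed splitting $TX^0=E_1\oplus E_2$, with $E_1$ of rank $\dim E^u$, whose cones $\{|v_1|\geq|v_2|\}$ contain $E^u$ and are mapped into one another by $Df$ on $X^1$.
\item[(b)] $X^1=X^0=N$.
\item[(c)] $f$ is holomorphic.
\end{enumerate}
\end{lmm}

\begin{proof}
In case (a), orient $E_1$ over $\tX$. Projection to $E_1$ orients every plane of the same dimension in the cones. Whether $Df$ preserves these orientations is a locally constant property, and $S_b$ is connected for $b\in\B$. In case (b), there is an invariant cone field near $\Lambda$, hence on $f^n(N)$ for large $n$. Its pullback by $f^n$ satisfies (a). In case (c), use the complex orientation.
\end{proof}

The following examples show the role of the hypotheses. Let $f(x,y)=(x^3-12x-ay,x)$ with $a\neq0$ small, on $|x|,|y|\leq20$. The critical values $\pm16$ of the cubic escape to infinity, so $\Lambda$ is a hyperbolic full $3$-shift over both $\RR$ and $\CC$. The critical values have modulus less than $20$, so $X^1$ is contractible. The system is therefore homotopy equivalent to the linear saddle $(2x,y/2)$, whose invariant set is a point. Over $\RR$, the only hypothesis of Theorem~\ref{thm:rigid} that fails is coherence. Over $\CC$, the only one that fails is (C3). Finally, an Anosov automorphism of the $2$-torus has $m=2$, $d=1$ and a coherently oriented $E^u$. So the dimension condition cannot be dropped from Theorem~\ref{thm:limit}(i).

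\subsection{Statement of main results}

Following \cite[Section 6]{IS}, a {\it homotopy pseudo-orbit} is a sequence $(z_i)_{i\in\ZZ}$ in $X^1$ with paths $\alpha_i$ of bounded length in $X^0$ from $f(z_{i-1})$ to $z_i$. It is {\it homotopic} to an orbit $(z'_i)$ if there are paths $\beta_i$ of bounded length in $X^1$ from $z_i$ to $z'_i$ such that $\alpha_i\cdot\beta_i\simeq f(\beta_{i-1})$ relative to endpoints. In these two definitions only, lengths refer to a complete Riemannian metric on $X^0$ and to its pullback by $f$ on $X^1$. Thus the paths stay in compact sets.

\begin{thm}\label{thm:shadow}
Suppose that a system of covering type has hyperbolic $\Lambda$ and satisfies one of the conditions of Theorem~\ref{thm:limit}. Then every homotopy pseudo-orbit is homotopic to exactly one orbit.
\end{thm}

\begin{thm}\label{thm:biset}
Let two systems be as in Theorem~\ref{thm:shadow}, not necessarily of the same dimension. Every isomorphism $(G,\B)\to(G',\B')$ of their bisets induces a topological conjugacy $\Lambda\to\Lambda'$. In particular, every homotopy equivalence between the systems induces one.
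\end{thm}

The proofs are completed in Section~\ref{sec:functorial}.

\section{Multiplicities and contraction of branches}\label{sec:mult}

From now on we fix a system of covering type with hyperbolic $\Lambda$, and we put $s=\dim E^s$. All points and all supports of forms that occur lie over some compact set $Q\subset X^0$ containing $\overline{X^1}$. Constants $C,c>0$ may depend on $Q$ and on other fixed choices, but not on the branch or its length.

\subsection{Multiplicities}

We use the following standard facts about locally maximal hyperbolic sets \cite[Chapters 6 and 18]{KH}. The first follows from compactness.
\begin{enumerate}
\item[(H1)] For each neighborhood of $\Lambda$ there are $\delta>0$ and $n_0$ such that every finite $\delta$-pseudo-orbit in $X^0$ lies in that neighborhood, apart from its first and last $n_0$ points.
\item[(H2)] The shadowing and closing lemmas hold, and they produce orbits in $\Lambda$. There are $\varepsilon>0$ and $0<\theta<1$ such that two orbit segments of length $n$ which stay $10\varepsilon$-close are at distance at most $C\theta^{\min(i,n-i)}$ at time $i$.
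\item[(H3)] For $b\in\B_n$ put $W_b(x)=\|\wedge^sD_xb\|$. Then $\|\wedge^{s\pm1}D_xb\|\leq C\theta^nW_b(x)$.
\end{enumerate}
We fix $\varepsilon$ small. In particular, an orbit which stays $10\varepsilon$-close to an orbit in $\Lambda$ lifts along the same branches. For $b=b_1\cdots b_n$ and $x,y\in S_b$, let $\dist_b(x,y)$ be the largest of the distances between $x$ and $y$, between $b_nx$ and $b_ny$, and so on up to $bx$ and $by$. Fix a compact set $F_0\subset\tL$ with $GF_0=\tL$.

\begin{dfn}
The {\it multiplicity} $\mu_n$ is the maximum, over $b\in\B_n$, of the cardinality of a subset of $S_b\cap F_0$ whose points are more than $\varepsilon$ apart for $\dist_b$.
\end{dfn}

Since $bg$ is a branch whenever $b$ is, an estimate for all branches on a compact set $F$ holds with the same constants on each translate $gF$.

\begin{lmm}\label{lmm:cover}
{\rm(a)} Some compact subset of $\tL$ meets every strip.

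{\rm(b)} Given a compact set $F\subset\tX$ and $r>0$, each set $S_b\cap F$ with $b\in\B_n$ is a union of at most $C\mu_n$ compact sets of $\dist_b$-diameter at most $r$.

{\rm(c)} $1\leq\mu_{n+k}\leq C\mu_n\mu_k$.
\end{lmm}

\begin{proof}
Let $n_0$ be large, and consider a branch $b''b'b_0$ in which $b''$ and $b_0$ have length $n_0$. We may take $b_0$ from a fixed finite set. If $x\in F$ lies in the domain, then by (H1) and shadowing there is $y\in\tL\cap S_{b'}$ with $\dist_{b'}(b_0x,y)\leq\varepsilon$. The point $y$ lies in a fixed compact set. Taking $F=\supp\omega$ and $b'$ arbitrary proves (a).

Each point of $\tL$ in a strip of length $n$ lies in one of $d$ strips of length $n+1$, so $\mu_n\leq d\mu_{n+1}$. Hence, for $b=b''b'b_0\in\B_n$, the points $y$ above fall into at most $C\mu_n$ classes of $\dist_{b'}$-diameter at most $2\varepsilon$. By (H2), the backward orbits of the points $x$ belonging to one class are $r$-close, except for a bounded number of steps at each end. By uniform continuity, a further subdivision into boundedly many sets takes care of these steps, and also of the case $n\leq2n_0$. This proves (b). Applying (b) twice gives (c).
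\end{proof}

The next statement is a variant of the volume lemma of Bowen and Ruelle~\cite{BR}.

\begin{lmm}\label{lmm:volume}
Let $F\subset\tX$ be compact, $b\in\B_n$ and $b'\in\B_k$. Let $\varphi$ be the lift, near the identity, of an embedding of $X^0$ into itself which is sufficiently $C^1$-close to the identity. Then
$$\int_FW_b(x)\,\dd x\leq C\mu_n,\qquad
\int_FW_b(x)\,W_{b'}(\varphi^{-1}bx)\,\dd x\leq C\mu_n\mu_k,$$
where the integrands are zero when undefined. The integral of $W_b$ over a $\dist_b$-ball of radius $r$ centered in $\tL\cap S_b$ is at least $c(r)>0$.
\end{lmm}

\begin{proof}
We prove the second inequality; the first is proved in the same way. Apply Lemma~\ref{lmm:cover}(b) twice to cover the domain by $C\mu_n\mu_k$ sets $E$ whose images have diameter at most $2\varepsilon$ at every step. It is enough to bound the integral over one $E$.

Removing $n_0$ steps at each end changes the integral by a bounded factor, so by (H1) we may assume that all the images are near $\tL$. In charts along one orbit, the successive maps are then uniformly $C^1$-close to linear maps which expand $E^s$ and contract $E^u$. Foliate the first chart by disks parallel to $E^s$. By the graph transform, the part of each disk lying in $E$ is carried injectively into a single graph of slope at most one in the last chart. The tangent planes stay in the stable cones, so the integrand is comparable to the Jacobian along the disk. Its integral over each disk is therefore bounded, and Fubini's theorem applies.

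For the lower bound, note that each disk passing near enough to the center contains a piece which lies in the $\dist_b$-ball and is carried onto a graph of radius depending only on $r$.
\end{proof}

\subsection{Contraction}

\begin{lmm}\label{lmm:coarse}
For $b\in\B_n$ and $x,y\in S_b$ over $Q$, we have $\dist(bx,by)\leq C^n(\dist(x,y)+1)$.
\end{lmm}

\begin{proof}
It suffices to treat one branch $b\in\B$. The stabilizer $G_b$ of $S_b$ has finite index in $G$ and acts cocompactly on the part of $S_b$ over $Q$. There is a homomorphism $\phi:G_b\to G$ with $bg=\phi(g)b$, and $\phi$ is Lipschitz for word metrics. The claim follows from the Milnor--\v Svarc lemma.
\end{proof}

\begin{prp}\label{prp:contract}
If $\frac1n\log\mu_n\to0$, then there are $A>0$ and $\lambda<1$ such that
\begin{equation}\label{eq:contract}
\dist(bx,by)\leq A\lambda^n\dist(x,y)+A
\end{equation}
for all $b\in\B_n$ and all $x,y\in S_b$ over $Q$.
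\end{prp}

\begin{proof}
Let $b\in\B_n$ and $g\in G$. Extend $b$ to a branch $e=b'b\in\B_{2n}$. Let $T$ be the union of the $|g|+1$ compact sets which support the forms in \eqref{eq:move}. By Lemma~\ref{lmm:cover}, the set $S_e\cap T$ is a union of at most $C(|g|+1)\mu_{2n}$ compact pieces of $\dist_e$-diameter at most $\varepsilon$. By (H2), the image of each piece under $b$ has diameter at most $C\theta^n$.

We claim that some chain of intersecting pieces joins $\supp\omega$ to $\supp\omega_g$. Otherwise $S_e\cap T$ is a disjoint union of compact sets $T_1$ and $T_2$, where $T_1$ misses $\supp\omega_g$ and $T_2$ misses $\supp\omega$. Take a smooth function $\chi$ equal to $1$ near $T_1$ and to $0$ near $T_2$. Then $\omega=\dd(\chi\xi_g)$ near $S_e$, so $e_*\omega$ is exact. This contradicts (C3).

Consequently there are $x'\in S_b\cap\supp\omega$ and $y'\in S_b\cap\supp\omega_g$ with
$$\dist(bx',by')\leq C(|g|+1)\mu_{2n}\theta^n.$$
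Now let $x,y\in S_b$ lie over $Q$. After composing $b$ on the right with a deck transformation, we can choose $g$ so that $\dist(x,x')\leq C$, $\dist(y,y')\leq C$ and $|g|\leq C\dist(x,y)+C$. Lemma~\ref{lmm:coarse} gives
$$\dist(bx,by)\leq C\mu_{2n}\theta^n\dist(x,y)+C(n).$$
Fix $n$ so that the coefficient is at most $1/2$. Iterating this inequality, and using Lemma~\ref{lmm:coarse} for the remaining steps, we obtain \eqref{eq:contract}.
\end{proof}

\section{Boundedness of multiplicities}\label{sec:bound}

In this section we show that each of the conditions (i) and (ii) of Theorem~\ref{thm:limit} makes $\mu_n$ bounded.

\subsection{The coherently oriented case}

\begin{prp}\label{prp:oriented}
If $\dim E^u=m$ and $E^u$ is coherently oriented, then $\mu_n$ is bounded.
\end{prp}

For the proof we need a quantitative form of (C1). Fix a compact neighborhood $Q_1$ of $\overline{X^1}$ in $X^0$.

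\begin{lmm}\label{lmm:decompose}
Every compactly supported $m$-form $\alpha$ on $\tX$ with support over $Q_1$ can be written as
$$\alpha=\sum_gc_g\omega_g+\dd\xi+\zeta,\qquad
\sum_g|c_g|+\|\xi\|\leq C\|\alpha\|,\qquad\|\zeta\|\leq C\|\dd\alpha\|.$$
If $\alpha$ is closed and $[\alpha]=\pm[\omega]$, then $\alpha=\pm\omega_g+\dd\xi$ for some $g$, with $\|\xi\|\leq C(1+\diam\supp\alpha)\|\alpha\|$. All these forms have compact support over a fixed compact subset of $X^0$.
\end{lmm}

\begin{proof}
Integration along a proper homotopy from $jp$ to the identity gives $\alpha=p^*j^*\alpha+\dd P\alpha+P\dd\alpha$. The operator $P$ is $G$-equivariant and bounded for $\|\cdot\|$ on forms supported over $Q_1$. Put $\zeta=P\dd\alpha$.

The form $j^*\alpha$ has top degree on $\widetilde M$. An invariant partition of unity splits it into pieces, each supported in a translate of one of finitely many coordinate cubes. By the Poincar\'e lemma with compact supports, each piece is a multiple of a nearby translate of $\tau$ plus an exact form. Both the coefficient and the primitive are bounded by a constant times the supremum of the piece. Applying $p^*$ proves the first claim.

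If $\alpha$ is closed then $\zeta=0$. The forms $\omega_g$ which occur are supported within bounded distance of $\supp\alpha$. Using translates of \eqref{eq:move} to replace all of them by one of them, we get the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:oriented}]
Here $\dim N=m+s$. For a form $\alpha$ of degree $q$ and a function $\Phi\geq0$, the change of variables formula gives
\begin{equation}\label{eq:change}
\int|b_*\alpha|\,\Phi\leq C\int_{S_b}|\alpha|(x)\,\|\wedge^{m+s-q}D_xb\|\,\Phi(bx)\,\dd x.
\end{equation}
By (H3) and Lemma~\ref{lmm:volume}, for $b\in\B_n$ it follows that
\begin{equation}\label{eq:push}
\|b_*\alpha\|_1\leq
\begin{cases}C\mu_n\|\alpha\|&\text{if }q=m,\\
C\theta^n\mu_n\|\alpha\|&\text{if }q=m\pm1.\end{cases}
\end{equation}

\medskip\noindent
{\bf Step I:} {\it Counting by an integral.}

Choose smooth plane fields $P^u,P^s$ near $\Lambda$ which approximate $E^u,E^s$, and lift them. Orient $P^u$ by the coherent orientation. Orient $P^s$ so that $P^u\oplus P^s$ agrees with a fixed orientation of $\tX$. Let $\eta$ be the unit volume form of $P^u$, extended with kernel $P^s$, multiplied by a nonnegative compactly supported cutoff equal to $1$ near $F_0$. Let $\beta$ be the unit volume form of $P^s$, extended with kernel $P^u$, multiplied by a nonnegative $G$-invariant cutoff equal to $1$ near $\tL$. Both cutoffs are supported very near $\tL$. Put
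$$\ell(\alpha)=\int_{\tX}\alpha\wedge\beta.$$
Then $|\ell(\alpha)|\leq C\|\alpha\|_1$, and $|\ell(\dd\xi)|\leq C\|\xi\|_1$ by Stokes' theorem. Hence for $b\in\B_n$,
\begin{equation}\label{eq:ell}
|\ell(b_*\alpha)|\leq C\mu_n\|\alpha\|,\qquad
|\ell(b_*\dd\xi)|\leq C\theta^n\mu_n\|\xi\|.
\end{equation}

We have $\ell(b_*\eta)=\int(b_*\eta)\wedge\beta$, which we write as an integral over $S_b$. A point $x$ contributes only if $x$ and $bx$ are near $\tL$. By (H1) its whole segment is then near $\tL$, and it is shadowed by a segment in $\tL$ following $b$. By the invariance of the cones near $\Lambda$, the modulus of the integrand is comparable to $W_b(x)$ times the two cutoffs. Its sign records whether $b$ preserves the orientation of $E^u$ along the shadowing segment. By coherence this sign does not depend on $x$. The lower bound in Lemma~\ref{lmm:volume} now gives
\begin{equation}\label{eq:lower}
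\mu_n\leq C\sup_{b\in\B_n}|\ell(b_*\eta)|.
\end{equation}

\medskip\noindent
{\bf Step II:} {\it Smoothing between two branches.}

We use a regularization in the manner of de Rham. Let $\psi$ be a short-time map of a compactly supported inward vector field on $X^0$, chosen so that $\psi(Q_1)\subset\operatorname{int}N$. Let $Y_1,\dots,Y_l$ be vector fields with compact support in $\operatorname{int}N$ which span the tangent spaces along $\psi(Q_1)$. Put $\varphi_a=\exp(\sum a_iY_i)\circ\psi$, and let $R\alpha$ be the average of $\varphi_a^*\alpha$ against a smooth probability density supported near $a=0$. We work with the lifts of these maps to $\tX$.

The map $a\mapsto\varphi_a(x)$ is a submersion for $x$ over $Q_1$. So, if $\alpha$ is supported over $\overline{X^1}$, then $R\alpha$ is supported over $Q_1$ and
\begin{equation}\label{eq:smooth}
\|R\alpha\|\leq C\|\alpha\|_1.
\end{equation}
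Scaling the flow times by $t\in[0,1]$ gives isotopies $\varphi_{a,t}$ from the identity to $\varphi_a$, all close to the identity. Thus $R-1=\dd K+K\dd$, where $|K\alpha|$ is bounded by a constant times the average of $|\alpha|\circ\varphi_{a,t}$.

We claim that, for $b\in\B_k$, $b'\in\B_n$ and an $m$-form $\alpha$,
\begin{equation}\label{eq:insert}
|\ell(b'_*(R-1)b_*\alpha)|\leq C\mu_n\mu_k\bigl(\theta^n\|\alpha\|+\theta^k\|\dd\alpha\|\bigr).
\end{equation}
The left side is at most $C\|b'_*Kb_*\alpha\|_1+C\|b'_*Kb_*\dd\alpha\|_1$. In each term apply \eqref{eq:change} to $b'$, change variables by $\varphi_{a,t}$, and apply \eqref{eq:change} to $b$. In the first term $b'$ acts on an $(m-1)$-form, and in the second $b$ acts on an $(m+1)$-form. By (H3), the sum is therefore bounded by the average of
$$C\int\bigl(\theta^n|\alpha|+\theta^k|\dd\alpha|\bigr)(x)\,W_b(x)\,W_{b'}(\varphi_{a,t}^{-1}bx)\,\dd x.$$
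Lemma~\ref{lmm:volume} gives \eqref{eq:insert}.

\medskip\noindent
{\bf Step III:} {\it The main inequality.}

Put $D_k=1+\sup_{b\in\B_k}\diam b(S_b\cap\supp\omega)$. We show that
\begin{equation}\label{eq:main}
\mu_{2n+k}\leq C\mu_n^2\,(1+\theta^nD_k\mu_k)\qquad(n,k\geq1).
\end{equation}
Write $b\in\B_{2n+k}$ as $b_3b_2b_1$, with lengths $n$, $k$ and $n$. Put $\alpha_1=Rb_{1*}\eta$. By \eqref{eq:push} and \eqref{eq:smooth}, we have $\|\alpha_1\|\leq C\mu_n$ and $\|\dd\alpha_1\|\leq C\theta^n\mu_n$. By \eqref{eq:insert},
$$|\ell(b_*\eta)-\ell(b_{3*}b_{2*}\alpha_1)|\leq C\theta^n\mu_n\mu_{n+k}.$$
Decompose $\alpha_1$ by Lemma~\ref{lmm:decompose}, and estimate the terms $\dd\xi$ and $\zeta$ by \eqref{eq:ell}. Since $\mu_{n+k}\leq C\mu_n\mu_k$, this yields
\begin{equation}\label{eq:half}
|\ell(b_*\eta)|\leq C\mu_n\sup_g|\ell(b_{3*}b_{2*}\omega_g)|+C\theta^n\mu_n^2\mu_k.
\end{equation}

Now put $\alpha_2=Rb_{2*}\omega_g$. Since $\omega_g$ is closed, \eqref{eq:insert} gives
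$$|\ell(b_{3*}b_{2*}\omega_g)-\ell(b_{3*}\alpha_2)|\leq C\theta^n\mu_n\mu_k.$$
The form $\alpha_2$ is closed, and its class is $\pm[\omega]$ by (C3). Moreover $\|\alpha_2\|\leq C\mu_k$, and its support has diameter at most $CD_k$. Thus $\alpha_2=\pm\omega_{g'}+\dd\xi$ with $\|\xi\|\leq CD_k\mu_k$. By \eqref{eq:ell},
$$|\ell(b_{3*}\alpha_2)|\leq C\mu_n+C\theta^n\mu_nD_k\mu_k.$$
Substituting into \eqref{eq:half} and using \eqref{eq:lower}, we obtain \eqref{eq:main}.

\medskip\noindent
{\bf Step IV:} {\it Conclusion.}

By Lemma~\ref{lmm:cover}(c), the limit $\gamma=\lim\frac1n\log\mu_n$ exists and $0\leq\gamma<\infty$. Together with Lemma~\ref{lmm:coarse} this gives $D_k\mu_k\leq C^k$. Choose $\kappa>0$ so small that $\theta^nD_k\mu_k\leq1$ for $k=\lfloor\kappa n\rfloor$ and large $n$. Then \eqref{eq:main} gives $(2+\kappa)\gamma\leq2\gamma$, so $\gamma=0$.

Proposition~\ref{prp:contract} now shows that $D_k$ is bounded. Also $\theta^n\mu_n^2\to0$. For a fixed large $n$, inequality \eqref{eq:main} therefore gives $\mu_{k+2n}\leq C(n)+\frac12\mu_k$ for all $k$. Hence $\mu_k$ is bounded.
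\end{proof}

\subsection{The case of entropy $\log d$}\label{sub:entropy}

The following is an analogue of the fact that an entropy-preserving factor map of an irreducible subshift of finite type is finite-to-one \cite{CP}.

\begin{prp}\label{prp:entropy}
If $f|_\Lambda$ is transitive with entropy $\log d$, then $\mu_n$ is bounded.
\end{prp}

\begin{proof}
The measure of maximal entropy of $f|_\Lambda$ is ergodic and has full support. It gives mass at least $c(r)d^{-n}$ to every Bowen ball of length $n$ and radius $r$ centered in $\Lambda$; see \cite{RS} or \cite[Section 20.1]{KH}. Let $\nu$ be its lift to $\tL$.

By Lemma~\ref{lmm:cover}(a), there is a compact set $F\subset\tL$ with $\nu(F\cap S)\geq cd^{-n}$ for every strip $S$ of length $n$. Let $F'$ be the $1$-neighborhood of $F$ in $\tL$. Call a strip $S$ of length $n$ {\it heavy} if $\nu(F'\cap S)>2\nu(F')d^{-n}$. The maximal heavy strips are disjoint, so the sum of $d^{-\text{length}}$ over them is at most $1/2$. Hence at least half of the strips of each length are contained in no heavy strip. It follows that the points of $F$ lying in no heavy strip have measure at least $c/2$. Choose such a point $x$ whose projection has a dense backward orbit.

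Choose $\delta$ so that $2\delta$-pseudo-orbits are $\varepsilon/8$-shadowed. Let $b\in\B_n$, and let $y_1,\dots,y_k\in\tL\cap S_b$ be within $\delta$ of each other and $\varepsilon$-separated for $\dist_b$. It is enough to bound $k$.

Since $\tL\cap S_b$ is open in $\tL$, there is a branch $e$, of some length $r$, with $ex\in S_b$ and $\dist(ex,y_1)<\delta$. Shadow the sequence which follows $x$ along $e$ and then follows $y_i$ along $b$. We obtain $k$ points of $\tL\cap S_{be}$ whose $\dist_{be}$-balls of radius $\varepsilon/4$ in $\tL$ are disjoint and lie in $F'\cap S_{be}$. The strip $S_{be}$ contains $x$, so it is not heavy. Therefore $k\,c(\varepsilon/4)d^{-n-r}\leq2\nu(F')d^{-n-r}$.
\end{proof}

\section{Shadowing and its uniqueness for systems of covering type}\label{sec:shadow}

In this section and the next we assume that $\mu_n$ is bounded. In particular \eqref{eq:contract} holds. A {\it lifted orbit along} a sequence $(b_i)$ in $\B$ is a sequence of points $x_i\in S_{b_i}$ with $b_ix_i=x_{i-1}$. A bi-infinite lifted orbit lies in $\tL$.

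\subsection{Homotopy shadowing theorem}

\begin{prp}\label{prp:exist}
Let $\mathcal F\subset\B$ be finite. Along every sequence in $\mathcal F^\ZZ$ there is a bounded lifted orbit. All such orbits lie in a compact set which depends only on $\mathcal F$.
\end{prp}

\begin{proof}
Every strip meets the compact set $\supp\omega$. So for each $t\in\ZZ$ there is a point $y^t\in\supp\omega$ to which $b_t,b_{t-1},\dots$ can all be applied in turn. Let $(y^t_i)_{i\leq t}$ be its lifted orbit. Fix $n$ with $A\lambda^n\leq1/2$. The points $y^t_{t-n}$ lie in a compact set depending only on $\mathcal F$. By \eqref{eq:contract}, the numbers $a_k=\dist(y^t_{t-kn},y^{t-kn})$ therefore satisfy $a_0=0$ and $a_{k+1}\leq\frac12a_k+C$. Hence all the points $y^t_i$ lie in one compact set. A subsequential limit as $t\to+\infty$ is the required orbit.

Applying \eqref{eq:contract} from a distant future time shows that any two bounded lifted orbits along the same sequence stay within distance $A$. This proves the last claim.
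\end{proof}

\subsection{Uniqueness of shadowing}

We begin with periodic sequences. The proof computes a cohomological Conley index (compare \cite{FR}) in two ways.

\begin{lmm}\label{lmm:periodic}
Each $b\in\B_n$ has exactly one bounded bi-infinite orbit, and this orbit is a fixed point $x$. Moreover $\dim E^u=m$, and the sign of $\det D_xb|_{E^u}$ is $\deg b$.
\end{lmm}

\begin{proof}
Bounded orbits exist and lie in a fixed compact set by Proposition~\ref{prp:exist}. By (H2), any finite collection of distinct ones is $\varepsilon$-separated on a long time interval. Their number is therefore bounded, by Lemma~\ref{lmm:cover}(b). Hence they are periodic. Replace $b$ for the moment by a power, so that they form a finite set $P$ of fixed points.

Let $\Sigma=\bigcap_rS_{b^r}$. This is a closed set with $b^{-1}(\Sigma)=\Sigma$. By \eqref{eq:contract}, the iterates of a compact subset of $\Sigma$ stay bounded. Their accumulation points have bounded bi-infinite orbits, so these iterates converge uniformly to $P$. By continuity, a point of $\Sigma$ close enough to $x\in P$ then stays near $x$ under all iterates of $b$. So it lies in the local unstable manifold of $f$ at $x$. Thus $P$ has an open neighborhood $V$ in $\Sigma$ which is a disjoint union of unstable disks, one for each point of $P$, with $b(V)\subset V$.

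We use Alexander--Spanier cohomology with real coefficients and compact supports. For $Y=\tX,\Sigma,V$, the map $b_*$ acts on $H_c^*(Y)$ by restriction to the domain of $b$, followed by summation along the local homeomorphism $b$. Let $\mathcal H^*(Y)$ be the direct limit of $H_c^*(Y)$ under $b_*$. Restriction and extension by zero commute with $b_*$, and they give maps
$$\mathcal H^*(\tX)\longrightarrow\mathcal H^*(\Sigma)\longleftarrow\mathcal H^*(V).$$

Both are isomorphisms. For the first, continuity of cohomology gives $H_c^*(\Sigma)=\varinjlim_rH_c^*(S_{b^r})$. A class on $\tX$ which vanishes on $\Sigma$ vanishes on some $S_{b^r}$, so it is killed by $b^r_*$. A class on $\Sigma$ extends to some $S_{b^r}$, so its image under $b^r_*$ extends to $\tX$. For the second, every class and every relation in $H_c^*(\Sigma)$ is carried by a relatively compact open set, and some $b^r$ maps this set into $V$.

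Now $\mathcal H^*(V)=\RR^P$ is concentrated in degree $\dim E^u$, while $\mathcal H^m(\tX)=\RR$ by (C3). So $\dim E^u=m$ and $P$ is a single point. The original branch therefore has a single bounded orbit, which must be a fixed point. Repeating the argument with the original branch and comparing the two actions of $b_*$ gives the sign.
\end{proof}

\begin{lmm}\label{lmm:transitive}
The map $f|_\Lambda$ is transitive.
\end{lmm}

\begin{proof}
Each periodic orbit of $f$ lifts to a periodic orbit along a periodic sequence of branches. Given two such sequences, use the first for $i\leq0$ and the second for $i>0$. Proposition~\ref{prp:exist} gives a bounded lifted orbit along the new sequence. By compactness and Lemma~\ref{lmm:periodic}, it converges to the first periodic orbit in the past and to the second in the future.

By the closing lemma, all $\alpha$- and $\omega$-limit points in $\Lambda$ are limits of periodic points. So any two points of $\Lambda$ are joined by $\delta$-pseudo-orbits for every $\delta>0$. The shadowing lemma gives transitivity.
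\end{proof}

\begin{prp}\label{prp:unique}
Let $\mathcal F\subset\B$ be finite. The bounded lifted orbit along $(b_i)\in\mathcal F^\ZZ$ is unique, and it depends continuously on $(b_i)$ in the product topologies.
\end{prp}

\begin{proof}
Let $(x_i)$ and $(y_i)$ be two such orbits. By compactness there are $i<i'$, both arbitrarily large, such that $(x_i,y_i)$ is arbitrarily close to $(x_{i'},y_{i'})$. The closing lemma gives fixed points of $b_{i+1}\cdots b_{i'}$ near $x_{i'}$ and near $y_{i'}$. They coincide by Lemma~\ref{lmm:periodic}. So $\liminf\dist(x_i,y_i)=0$ as $i\to+\infty$, and likewise as $i\to-\infty$.

Suppose that the orbits differ, say $x_0\neq y_0$. Choose $i<0<i'$ so that $\dist(x_i,y_i)$ and $\dist(x_{i'},y_{i'})$ are very small. By transitivity, some branch $e$ carries a point of $\tL$ very near $x_i$ to a point very near $x_{i'}$. The closing lemma gives two fixed points of $e\,b_{i+1}\cdots b_{i'}$ whose orbits pass, at the same step, near $x_0$ and near $y_0$ respectively. They are distinct, contrary to Lemma~\ref{lmm:periodic}.

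Continuity follows from uniqueness and the compactness in Proposition~\ref{prp:exist}.
\end{proof}

\begin{cor}\label{cor:orient}
The bundle $E^u$ has dimension $m$ and is coherently oriented.
\end{cor}

\begin{proof}
The dimension is given by Lemma~\ref{lmm:periodic}. For the orientation we use Liv\v sic's argument. Let each element of $G\cup\B$ act on the orientations of the fibers of $E^u|_{\tL}$ by its derivative multiplied by its degree. The quotient by $G$ is a double cover of $\Lambda$, and the branches define a lift of $f$ to it. By Lemma~\ref{lmm:periodic}, periodic orbits lift to orbits of the same period.

Lift a dense forward orbit of $f$. If two of its points are close, the segment between them is shadowed by a periodic orbit, so their lifts are close. The lift therefore extends to a continuous invariant section. This section is a coherent orientation.
\end{proof}

\section{Associated expanding maps}\label{sec:associated}

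In \cite{IS} the associated expanding system is obtained by projecting to $M_x$. We obtain it as a quotient of $\Lambda$.

\begin{dfn}
For $x,y\in\Lambda$, write $x\approx y$ if their forward orbits have lifts $(x_i)_{i\geq0}$ and $(y_i)_{i\geq0}$ along a common sequence $(b_i)_{i\geq1}$ such that $\sup_i\dist(x_i,y_i)<\infty$.
\end{dfn}

We may replace $x_i,y_i,b_i$ by $g_ix_i,\ g_iy_i,\ g_{i-1}b_ig_i^{-1}$. So the lifts $x_i$ can be prescribed arbitrarily, and $\approx$ is an equivalence relation. If we take $x_i\in F_0$, then the $b_i$ lie in a fixed finite set. By \eqref{eq:contract} we have $\dist(x_i,y_i)\leq A$, so $\approx$ is closed. Moreover,
\begin{equation}\label{eq:shrink}
\dist(x_i,y_i)\to0\quad\text{as }i\to\infty,\text{ uniformly over all such pairs of lifts}.
\end{equation}
Otherwise a limit would give two distinct bounded lifted orbits along one bi-infinite sequence, contrary to Proposition~\ref{prp:unique}.

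Let $\pi:\Lambda\to\Lambda^+$ be the quotient by $\approx$. The space $\Lambda^+$ is compact and metrizable, and $f$ induces a continuous map $\sigma:\Lambda^+\to\Lambda^+$.

\begin{prp}\label{prp:limit}
The map $\sigma$ is a transitive $d$-fold covering, and it is expanding in a compatible metric. Its inverse limit is topologically conjugate to $f|_\Lambda$.
\end{prp}

\begin{proof}
The map $x\mapsto(\pi f^{-n}x)_{n\geq0}$ into the inverse limit is continuous and equivariant. It is onto by compactness and injective by \eqref{eq:shrink}. Transitivity of $\sigma$ follows from Lemma~\ref{lmm:transitive}.

Choose $n$ so that the distances in \eqref{eq:shrink} are less than $\varepsilon$ for $i\geq n$. Consider the pairs $(x,y)$ whose first $n$ steps lift along common branches with $\dist(x_n,y_n)<\varepsilon$. They form an open set containing $\approx$. This set therefore contains every pair for which $\pi x$ and $\pi y$ are sufficiently close. If $\sigma^i\pi x$ and $\sigma^i\pi y$ are that close for all $i\geq0$, then $f^ix$ and $f^iy$ are $\varepsilon$-close for all $i\geq n$. The lifts of the first $n$ steps then continue forever along common branches, so $x\approx y$. Thus $\sigma$ is positively expansive. By Reddy's theorem~\cite{Re}, a positively expansive map of a compact metric space expands small distances uniformly in some compatible metric.

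To count the preimages of $\pi x$, lift the forward orbit of $x$ to $F_0$, along $(b_i)_{i\geq1}$. Each $y\approx x$ has a bounded lift $(y_i)$ along this sequence. This lift is unique: two of them agree for large $i$ by \eqref{eq:shrink}, and hence for all $i$. It follows that $f^{-1}y\approx f^{-1}y'$ if and only if $y_0$ and $y'_0$ lie in the same strip of length one. Each of the $d$ strips occurs, as we see by extending $(b_i)$ to the past with any choice of $b_0$ and applying Proposition~\ref{prp:exist}. So $\sigma$ is exactly $d$-to-one. It is also locally injective and $\Lambda^+$ is compact, so it is a covering.
\end{proof}

\begin{lmm}\label{lmm:manifold}
If $\Lambda$ is an attractor, then $\Lambda^+$ is a closed topological $m$-manifold.
\end{lmm}

\begin{proof}
Let $V\subset\Lambda$ be a small closed unstable disk centered at $x$. Two equivalent points of $V$ have $\varepsilon$-close orbits at large times by \eqref{eq:shrink}, and at all earlier times because $V$ is small. So $\pi$ is injective on $V$. It remains to show that $\pi(V)$ is a neighborhood of $\pi x$.

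Suppose that $\pi y^k\to\pi x$. Passing to a subsequence, we have $y^k\to y$ with $y\approx x$. Lift the orbit of $x$ to $F_0$, along $(b_i)_{i\in\ZZ}$, and take the bounded lift of the forward orbit of $y$ along $(b_i)_{i\geq1}$. Lift the forward orbit of $y^k$ next to that of $y$ as long as the two stay $\varepsilon$-close, and into $F_0$ afterwards. The resulting branches $b_i^k$ lie in a fixed finite set, and for each $i\geq1$ they equal $b_i$ when $k$ is large. Put $b_i^k=b_i$ for $i\leq0$.

Let $z^k\in\Lambda$ be the projection of the point at time zero of the bounded lifted orbit along $(b_i^k)$. Then $z^k\approx y^k$, and $z^k\to x$ by Proposition~\ref{prp:unique}. For large $k$, the local stable manifold of $z^k$ meets $V$ at a point equivalent to $z^k$. Hence $\pi y^k\in\pi(V)$.
\end{proof}

\section{Functorial properties of branches}\label{sec:functorial}

In this section we relate branches to homotopy equivalences and to homotopy pseudo-orbits, and we complete the proofs.

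\begin{lmm}\label{lmm:functor}
A homotopy equivalence between systems of covering type induces an isomorphism of their bisets.
\end{lmm}

\begin{proof}
Pull back the covering $\tX\times\tX\to X^0\times X^0$ by the map $(f,\iota):X^1\to X^0\times X^0$. The components of the resulting space are the graphs of the branches, and the action of $G\times G$ on them gives the biset structure. A homotopy equivalence provides $(f',\iota')h^1\simeq(h^0\times h^0)(f,\iota)$, where $h^0$ and $h^1$ are homotopy equivalences. It therefore induces an isomorphism $G\to G'$ and an equivariant bijection between the sets of components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Propositions~\ref{prp:oriented} and~\ref{prp:entropy}, each of (i) and (ii) implies that $\mu_n$ is bounded. Boundedness implies (i) by Corollary~\ref{cor:orient}, and (iii) by Proposition~\ref{prp:limit}. Finally, an expanding $d$-fold covering has entropy $\log d$, and passing to the inverse limit preserves entropy and transitivity. So (iii) implies (ii).
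\end{proof}

In particular, Section~\ref{sec:shadow} applies under each of the three conditions.

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Let $(z_i,\alpha_i)$ be a homotopy pseudo-orbit. Choose lifts $\tilde z_i$ in a fixed compact set. Lift $\alpha_i$ so that it ends at $\tilde z_i$, and let $w_i$ be its initial point. There is a unique branch $b_i$ with $b_iw_i=\tilde z_{i-1}$. The points $w_i$ also lie in a compact set, so only finitely many branches occur. Let $(x_i)$ be the bounded lifted orbit along $(b_i)$.

Join $w_i$ to $x_i$ by paths $\gamma_i$ of bounded length in the connected manifolds $S_{b_i}$. Let $\beta_{i-1}$ be the projection of $b_i\gamma_i$. Then $\alpha_i\cdot\beta_i$ and $f(\beta_{i-1})$ both lift to paths from $w_i$ to $x_i$, so they are homotopic. Thus $(z_i,\alpha_i)$ is homotopic to the projection of $(x_i)$.

Conversely, given a homotopy $(\beta_i)$ to an orbit, lift each $\beta_i$ starting at $\tilde z_i$. The endpoints form a bounded lifted orbit along $(b_i)$. By Proposition~\ref{prp:unique} it equals $(x_i)$.
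\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:biset} and~\ref{thm:rigid}]
Let $\Psi:(G,\B)\to(G',\B')$ be an isomorphism. Given $x\in\Lambda$, choose a bounded lift of its orbit. It runs along a sequence $(b_i)$ which takes finitely many values. Let $(x'_i)$ be the bounded lifted orbit along $(\Psi b_i)$, and let $h(x)\in\Lambda'$ be the projection of $x'_0$.

Another bounded lift replaces $b_i$ by $g_{i-1}b_ig_i^{-1}$, where the $g_i$ take finitely many values. This replaces $x'_i$ by $\Psi(g_i)x'_i$, so $h$ is well defined. It commutes with the dynamics, and the same construction for $\Psi^{-1}$ gives its inverse.

To prove continuity, let $x^k\to x$ and lift the orbits of the $x^k$ to $F_0$. Every subsequence has a further subsequence along which these lifts and their branches converge, to a lift of the orbit of $x$ and its branches. Then $h(x^k)\to h(x)$ by Proposition~\ref{prp:unique}. Hence $h$ is a topological conjugacy. The statements about homotopy equivalences follow from Lemma~\ref{lmm:functor}.
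\end{proof}

\begin{rmk}\label{rmk:other}
The last proof uses only Propositions~\ref{prp:exist} and~\ref{prp:unique}, with $\B$ defined as in the proof of Lemma~\ref{lmm:functor}. For expanding systems on compact connected polyhedra, these follow from the contraction principle. For the hyperbolic systems of Ishii and Smillie, they follow from {\rm\cite[Section 8]{IS}}. So either system in Theorem~\ref{thm:biset} may be replaced by one of these.
\end{rmk}

\begin{proof}[Proof of Corollary~\ref{cor:attractor}]
By Subsection~\ref{sub:examples} and Lemma~\ref{lmm:coherent}, the system is of covering type and satisfies condition (i) of Theorem~\ref{thm:limit}. By Proposition~\ref{prp:limit} and Lemma~\ref{lmm:manifold}, $f|_\Lambda$ is conjugate to the inverse limit of a positively expansive map of a closed topological manifold. This manifold is connected because $\Lambda$ is. Hiraide~\cite{H}, using Gromov's theorem~\cite{G}, proved that every positively expansive map of a closed connected topological manifold is topologically conjugate to an expanding infranil endomorphism. The corollary follows.
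\end{proof}

\end{document}
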